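\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arsinh}{arsinh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Absence of moving breathers]{Rellich type theorem on nonlinear lattices and absence of moving breathers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

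\begin{abstract}
We study exponentially localized solutions of the Fermi--Pasta--Ulam lattice on $\Z^d$, $d\geq 2$, which move with a constant nonzero velocity parallel to a coordinate hyperplane. We prove that all of them are constant, whatever their speed, amplitude, decay rate and time dependence in the moving frame. In particular, the square lattice carries no exponentially localized moving breather or solitary wave along its axes.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we prove a Rellich type theorem for the Fermi--Pasta--Ulam (FPU) lattice
\begin{align}\label{FPU}
\pa_t^2u(t,x)=\sum_{j=1}^d\Big(\Phi_j'\big(\nabla_ju(t,x)\big)-\Phi_j'\big(\nabla_ju(t,x-e_j)\big)\Big),\quad x\in\Z^d,
\end{align}
and apply it to the existence problem for moving discrete breathers. Here $u$ is real-valued and $\nabla_ju(t,x)=u(t,x+e_j)-u(t,x)$.

A basic question on nonlinear lattices is whether a localized excitation can travel without emitting phonons. Following Flach and Kladko \cite{FK}, a moving breather with velocity $\mathbf{v}\neq 0$ is a solution of the form
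\begin{align}\label{MB}
u(t,x)=U(\omega t,x-\mathbf{v}t),
\end{align}
where $U$ is periodic in the first variable and localized in the second. It is a solitary wave if $\omega=0$. For $d=1$, the Toda lattice has explicit solitary waves with exponentially localized strain \cite{To}, and Friesecke and Wattis \cite{FrW} constructed solitary waves for a large class of potentials. Breathers at rest were predicted by Sievers and Takeno \cite{ST}. Their existence was proved by MacKay and Aubry \cite{MA} for weakly coupled oscillators, and by Aubry, Kopidakis and Kadelburg \cite{AKK} for FPU lattices with hard potentials. For moving breathers in chains, Flach and Kladko \cite{FK} derived necessary conditions on the exponential tails, which do not exclude existence. Iooss and James \cite{IJ} obtained travelling breathers in chains superposed on a small oscillatory tail.

For $d\geq 2$, the evidence has been numerical or asymptotic, and it points in both directions. Flach and Willis \cite{FW} report that strongly localized moving objects are not seen in the two-dimensional FPU lattice, and they leave the existence of exact moving breathers open; see also \cite{FZK}. Long-lived moving breathers were later observed by Mar\'in, Eilbeck and Russell \cite{MER} in a hexagonal lattice, and by Butt and Wattis \cite{BW} in the square FPU lattice. The exact solitary waves of two-dimensional lattices in \cite{FM}, \cite{CH} and \cite{CKBR} are plane waves, so they are not localized in the transversal direction.

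For linear equations, radiationless solutions are excluded by Rellich type theorems. We refer to Kuchment and Vainberg \cite{KV} for periodic operators, and to Shaban and Vainberg \cite{SV}, Isozaki and Morioka \cite{IM} and Vesalainen \cite{V} for the discrete Laplacian. In these works the source term has compact support or decays very rapidly. Its Fourier transform vanishes on the real Fermi surface, and this vanishing is continued analytically along the complex Fermi variety. For \eqref{FPU} the source is the nonlinear term, whose exponential decay rate may be arbitrarily small. The continuation is then possible only in a thin tube, where the Fermi variety can have components without real points. Such components describe the tails of envelope solitons.

In this paper, we leave the thin tube by using the nonlinearity. We measure the transversal decay of a solution separately at each frequency. By Hadamard's multiplication theorem \cite{Ha}, these decay rates add when two functions are multiplied. Hence the nonlinear term decays strictly faster than any strictly subadditive weight which bounds the solution. We construct a family of such weights, centered at the frequency of slowest decay, and raise it until analytic continuation along the Fermi variety gives a contradiction. The overall scheme, superexponential decay followed by unique continuation, is that of Froese and Herbst \cite{FH}. The factorization of the symbol in the transversal variable, which we use in Proposition \ref{lin}, is standard in scattering theory; see \cite[Chapter XIV]{Ho} and, for lattices, \cite[Section 3]{Ta}.

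Throughout, $d\geq 2$ and $\nu=d-1$. We write $x=(x',n)\in\Z^{\nu}\times\Z$ and $u_n(t,x')=u(t,x',n)$.

\begin{ass}\label{assA}
For $j=1,\dots,d$, we have $\Phi_j\in C^{\infty}(\R,\R)$, $\Phi_j(0)=\Phi_j'(0)=0$ and $\Phi_j''(0)=1$.
\end{ass}

\begin{example}
Assumption \ref{assA} holds for the FPU potentials $r^2/2+a_3r^3+a_4r^4$ with arbitrary real $a_3,a_4$, for the Toda potential $e^{-r}+r-1$ and for the rotor potential $1-\cos r$.
\end{example}

The main result concerns solutions in a half-space.

\begin{thm}\label{rellich}
Suppose Assumption \ref{assA}, and let $c\in\R^{\nu}\setminus\{0\}$. Let $u_n$, $n\geq -1$, be continuous real-valued functions on $\R\times\Z^{\nu}$ such that \eqref{FPU} holds for all $t\in\R$, $x'\in\Z^{\nu}$ and $n\geq 0$. Suppose that
\begin{align}\label{loc}
|u_n(t,x')|\leq Ce^{-b(|x'-ct|+n)}
\end{align}
with some $C,b>0$. Then $u_n=0$ for all $n\geq -1$.
\end{thm}

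\begin{rem}
No equation is imposed for $n<0$. Thus the theorem also excludes exponentially localized waves which travel along the surface of a half-space with any boundary condition, or along a defect lying outside the half-space.
\end{rem}

\subsection{Applications to moving breathers and solitary waves}

On the whole lattice, we express localization in terms of the velocity and the strain:
\begin{align}\label{loc2}
|\pa_tu(t,x)|+\sum_{j=1}^d|\nabla_ju(t,x)|\leq Ce^{-a|x-\mathbf{v}t|}\quad\text{with some } C,a>0.
\end{align}

\begin{thm}\label{breather}
Suppose Assumption \ref{assA}. Let $\mathbf{v}\in\R^d\setminus\{0\}$ have at least one vanishing component.
\begin{itemize}
\item[$(i)$] Every solution of \eqref{FPU} on $\R\times\Z^d$ which satisfies \eqref{loc2} is constant. In particular, there is no nonconstant moving breather or solitary wave \eqref{MB} satisfying \eqref{loc2}.
\item[$(ii)$] Assume in addition that $\Phi_j(r)>0$ for all $j$ and all $r\neq 0$. Then every solution on $[0,\infty)\times\Z^d$ which satisfies \eqref{loc2} for $t\geq 0$ is constant.
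\end{itemize}
\end{thm}

\begin{rem}
The speed may be subsonic, sonic or supersonic. We assume no smallness, symmetry, nonresonance or periodicity in time. The admissible directions are the axes if $d=2$, and all directions in the coordinate planes if $d=3$. The Toda solitons show that the conclusion fails for $d=1$.
\end{rem}

\begin{rem}
Our argument does not cover velocities all of whose components are nonzero, or lattices with an on-site potential. Nor does it cover solutions with algebraic tails, such as the static strain field which accompanies a breather for a non-even potential \cite{FKT}. We leave these cases open.
\end{rem}

We use the following notation. We set $\T=\R/2\pi\Z$ and $\Gamma=\T^{\nu}\times\R$, and write $q=(\xi,s)\in\Gamma$. The Fourier multiplier $m(D)$ multiplies $e^{i(\xi\cdot x'+st)}$ by $m(\xi,s)$, and $D_t=-i\pa_t$. The spectrum of a bounded function on $\R\times\Z^{\nu}$ is the support of its Fourier transform. We denote by $G=\Gamma\times\{\pm1\}$ the group with the law $(q,\e)+(q',\e')=(q+q',\e\e')$. Finally,
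\begin{align*}
h_1(y)=4\sin^2\frac{y}{2},\qquad h(\xi)=\sum_{j=1}^{\nu}h_1(\xi_j),\qquad \Lambda(E)=2\arsinh\frac{\sqrt{E}}{2}\quad(E>0).
\end{align*}

\section{Abstract estimates for local decay rates}

In this section we fix $c\in\R^{\nu}$ and $b>0$. Let $X$ be the Banach algebra of continuous functions on $\R\times\Z^{\nu}$ for which
\begin{align*}
\|v\|=\sup_{t,x'}(1+|x'-ct|)^d|v(t,x')|<\infty.
\end{align*}
Integrating by parts in the kernel of $m(D)$, we obtain
\begin{align}\label{mult}
\|m(D)\|_{B(X)}\leq C\max_{|\gamma|\leq 2d+1}\sup_{(\xi,s)\in\Gamma}(1+s^2)|\pa^{\gamma}m(\xi,s)|.
\end{align}

\subsection{Estimates for products}

All sequences $v=(v_n)_{n\geq 0}$ in this section take values in $X$ and satisfy $\|v_n\|\leq Ce^{-bn}$. Products and Fourier multipliers act termwise. We set $\hat v(z)=\sum_{n\geq0}v_nz^n$. For $\lambda_{\pm},L\in(0,\infty]$, we say that $v$ is \emph{of type} $(\lambda_+,\lambda_-,L)$ if $\hat v$ extends holomorphically to the star-shaped domain
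\begin{align*}
\Omega(\lambda_+,\lambda_-,L)=\{|z|<e^L\}\setminus\big([e^{\lambda_+},\infty)\cup(-\infty,-e^{\lambda_-}]\big).
\end{align*}
For $L\geq b$, we call $v$ \emph{$L$-admissible} if it is of type $(b,b,L)$ and if $(1-\chi(D))v$ is of type $(L,L,L)$ for some $\chi\in C_c^{\infty}(\Gamma)$. Every sequence is $b$-admissible. We call $v$ \emph{admissible} if it is $L$-admissible for all $L\geq b$.

For an admissible $v$, we define the \emph{local decay rate} $k_v:G\to[b,\infty]$ as follows. The number $k_v(q,1)$ is the supremum of all $\lambda$ such that $\chi(D)v$ is of type $(\lambda,b,\infty)$ for some $\chi\in C_c^{\infty}(\Gamma)$ equal to $1$ near $q$. We define $k_v(q,-1)$ in the same way with the type $(b,\lambda,\infty)$.

\begin{rem}\label{basic}
The following properties are immediate from the definitions.
\begin{itemize}
\item[$(a)$] $k_v$ is lower semicontinuous and tends to $\infty$ as $|s|\to\infty$. If $k_v\equiv\infty$, then $\hat v$ is entire, by a partition of unity.
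\item[$(b)$] $k_{v+w}\geq\min(k_v,k_w)$. If $v$ is real-valued, then $k_v(-g)=k_v(g)$.
\item[$(c)$] Translations in $x'$ and shifts in $n$ preserve $L$-admissibility and $k_v$. Here a backward shift may insert any element of $X$ at $n=0$.
\end{itemize}
\end{rem}

\begin{lem}\label{prod}
\begin{itemize}
\item[$(i)$] If $v$ and $w$ are $L$-admissible, then $vw$ is $(L+b)$-admissible.
\item[$(ii)$] Let $W_1,W_2,W_3:G\to[b,\infty)$ be bounded continuous functions such that $W_1(g_1)+W_2(g_2)\geq W_3(g_1+g_2)$ for all $g_1,g_2\in G$. If $v,w$ are admissible, $k_v\geq W_1$ and $k_w\geq W_2$, then $k_{vw}\geq W_3$.
\end{itemize}
\end{lem}

\begin{proof}
$(i)$ By Hadamard's theorem (Lemma \ref{Had}), $vw$ is of type $(b,b,L+b)$. Write $v=\chi(D)v+v'$ and $w=\chi(D)w+w'$ with $v',w'$ of type $(L,L,L)$. By the same lemma, $v'w$ and $(\chi(D)v)w'$ are of type $(L+b,L+b,L+b)$. The remaining product $(\chi(D)v)(\chi(D)w)$ has spectrum in a fixed compact set. Hence it is annihilated by $1-\chi'(D)$ for a suitable $\chi'\in C_c^{\infty}(\Gamma)$.

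$(ii)$ Fix $L>\sup W_3$ and $0<\eta<b/2$. By a finite partition of unity, we can write $v=v'+\sum_i\chi_i(D)v$. Here $v'$ is of type $(L,L,L)$, the support of $\chi_i$ lies within distance $\eta$ of a point $q_i$, and $\chi_i(D)v$ is of type $(W_1(q_i,1)-\eta,W_1(q_i,-1)-\eta,\infty)$. We decompose $w=w'+\sum_j\chi_j'(D)w$ in the same way, with points $q_j'$.

The products which contain $v'$ or $w'$ are of type $(L,L,L)$. By Lemma \ref{Had}, the product $(\chi_i(D)v)(\chi_j'(D)w)$ is of type
\begin{align*}
\big(W_3(q_i+q_j',1)-2\eta,\ W_3(q_i+q_j',-1)-2\eta,\ \infty\big).
\end{align*}
Its spectrum lies within distance $2\eta$ of $q_i+q_j'$. If we apply a cut-off supported within distance $\eta$ of $q$, only the pairs with $|q_i+q_j'-q|\leq 3\eta$ remain. Thus
\begin{align*}
k_{vw}(q,\e)\geq\inf_{|q'-q|\leq3\eta}W_3(q',\e)-2\eta,
\end{align*}
and we let $\eta\to0$.
\end{proof}

\subsection{Estimates for the linear equation}

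Let $\Delta$ be the discrete Laplacian on $\Z^d$. We work under the following assumption.

\begin{ass}\label{assB}
The continuous functions $u_n$ $(n\geq-1)$ and $f_n$ $(n\geq0)$ are bounded by $Ce^{-b(|x'-ct|+n)}$, and $(\Delta-\pa_t^2)u=f$ for $n\geq 0$.
\end{ass}

We also write $u$ for the sequence $(u_n)_{n\geq0}$. Multiplying the equation by $z^n$ and summing, we get
\begin{align}\label{gen}
P(z,D)\hat u(z)=H(z):=\hat f(z)+z^{-1}u_0-u_{-1},
\end{align}
where $P(z,\xi,s)=z+z^{-1}-2-h(\xi)+s^2$. We define a function $E$ on $G$ by
\begin{align*}
E(\xi,s,1)=h(\xi)-s^2,\qquad E(\xi,s,-1)=s^2-h(\xi)-4.
\end{align*}
For $\lambda>0$ we have $P(\e e^{\lambda},q)=\e\big(4\sinh^2(\lambda/2)-E(q,\e)\big)$. Hence $P(\e e^{\lambda},q)=0$ if and only if $E(q,\e)>0$ and $\lambda=\Lambda(E(q,\e))$.

The \emph{leaf} through $(\xi,s,\e)\in G$ is the set of points $(\xi+\eta,s-c\cdot\eta,\e)$ with $\eta\in\R^{\nu}$. Along a leaf, the frequency $\omega=s+c\cdot\xi$ in the moving frame is constant. A \emph{box} is a set
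\begin{align*}
N=\bigcup_{\omega\in J}N_{\omega},\qquad N_{\omega}=\{(\xi,\omega-c\cdot\xi,\e)\mid\xi\in B\},
\end{align*}
where $B\subset\R^{\nu}$ is an open ball of radius less than $1$, $J$ is an open interval and $\e$ is fixed.

\begin{prop}\label{lin}
Suppose Assumption \ref{assB}.
\begin{itemize}
\item[$(i)$] If $f$ is $L$-admissible, then so is $u$.
\item[$(ii)$] Let $f$ be admissible and let $k_u(g)<k_f(g)$. Then $E(g)>0$ and $k_u(g)=\Lambda(E(g))$.
\item[$(iii)$] Let $f$ be admissible and let $k_u(g_0)<\lambda_1<k_f(g_0)$. Then every sufficiently small box $N\ni g_0$ has the following property. For each $\omega\in J$, either $k_u\geq\lambda_1$ on all of $N_{\omega}$, or $k_u=\Lambda(E)$ on all of $N_{\omega}$.
\end{itemize}
\end{prop}

\begin{proof}
$(i)$ If $|z|>1$ and $\Im z\neq0$, then $\Im P=\Im(z+z^{-1})\neq0$. By \eqref{mult}, $P(z,D)^{-1}$ is bounded on $X$ and holomorphic in $z$. Thus $P(z,D)^{-1}H(z)$ continues $\hat u$ to $\Omega(b,b,L)$, and \eqref{gen} remains true there for $z\neq0$.

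Next, let $(1-\chi(D))f$ be of type $(L,L,L)$. Choose $s_0>0$ such that $|P|\geq s^2/2$ for $|s|\geq s_0$ and $1\leq|z|\leq e^L$. Take $\chi'\in C_c^{\infty}(\Gamma)$ equal to $1$ near $\supp\chi\cup\{|s|\leq s_0\}$. Then
\begin{align*}
(1-\chi'(D))\hat u(z)=\frac{1-\chi'}{P}(z,D)\,(1-\chi(D))H(z),
\end{align*}
and the right side is holomorphic in $1<|z|<e^L$.

$(ii)$ Let $g=(q,\e)$ and $\lambda=k_u(g)$, and suppose that $P(\e e^{\lambda},q)\neq0$. Since $k_f(g)>\lambda$, there is a cut-off $\chi_0$, equal to $1$ near $q$, such that $\chi_0(D)H$ is holomorphic near $\e e^{\lambda}$. For every $\chi$ supported sufficiently close to $q$, we have
\begin{align}\label{div}
\chi(D)\hat u(z)=\frac{\chi}{P}(z,D)\,\chi_0(D)H(z).
\end{align}
The right side is holomorphic in a disc about $\e e^{\lambda}$ which does not depend on $\chi$. This gives $k_u(g)>\lambda$, a contradiction.

$(iii)$ Let $g_0=(q_0,\e)$ and $z_0=\e e^{k_u(g_0)}$. Take $\lambda_2\in(\lambda_1,k_f(g_0))$. Set $\Omega=\Omega(\lambda_2,b,\infty)$ if $\e=1$, and $\Omega=\Omega(b,\lambda_2,\infty)$ if $\e=-1$. There is $\chi_0$, equal to $1$ near $q_0$, such that $z\chi_0(D)H(z)$ is holomorphic in $\Omega$. Fix a closed disc $K\subset\Omega\cap\{1<|z|<e^{\lambda_1}\}$ with center $z_0$ and radius $r$. By $(ii)$, for $q$ near $q_0$ we have the factorization
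\begin{align*}
P(z,q)=(z-\rho(q))\Big(1-\frac{1}{z\rho(q)}\Big),\qquad\rho(q)=\e e^{\Lambda(E(q,\e))},\quad\rho(q_0)=z_0.
\end{align*}
Let $N$ be so small that, near its closure,
\begin{align*}
\chi_0=1,\qquad|\rho-z_0|<r/2,\qquad k_f>\lambda_1,\qquad k_u>\log(|z_0|-r).
\end{align*}
We identify $N$ with its projection to $\Gamma$.

Let $\chi\in C_c^{\infty}(N)$. By \eqref{div}, $\chi(D)\hat u$ is holomorphic near $\pa K$, and $(z-\rho(D))\chi(D)\hat u(z)$ is holomorphic near $K$. Therefore
\begin{align*}
\oint_{\pa K}z^m\chi(D)\hat u(z)\,dz=\rho(D)^mA_{\chi}\quad(m\geq0),\qquad A_{\chi}:=\oint_{\pa K}\chi(D)\hat u(z)\,dz.
\end{align*}
By the Laurent expansion about $z_0$, the function $\chi(D)\hat u$ is holomorphic near $K$ if and only if $A_{\chi}=0$.

For $v\in X$ and $\xi\in\R^{\nu}$, we set
\begin{align*}
(\mathcal{F}v)(\xi)=\sum_{x'\in\Z^{\nu}}e^{-i\xi\cdot(x'-ct)}v(t,x')\in L^{\infty}(\R_t).
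\end{align*}
The map $\mathcal{F}$ is injective, and $(\mathcal{F}m(D)v)(\xi)=m(\xi,D_t-c\cdot\xi)(\mathcal{F}v)(\xi)$. For $\psi\in C_c^{\infty}(J)$ and $\xi\in B$, define
\begin{align*}
a_{\psi}(\xi)=\oint_{\pa K}\frac{\psi(D_t)}{P(z,\xi,D_t-c\cdot\xi)}\big(\mathcal{F}\chi_0(D)H(z)\big)(\xi)\,dz.
\end{align*}
If $\chi(\xi,s)=\chi_1(\xi)\psi(s+c\cdot\xi)$ with $\chi_1\in C_c^{\infty}(B)$, then $\mathcal{F}A_{\chi}=\chi_1a_{\psi}$ on $B$. Moreover, $A_{\chi}=0$ if and only if $\chi_1a_{\psi}=0$.

We claim that $a_{\psi}$ is real analytic on $B$. Take $\psi_1\in C_c^{\infty}(J)$ equal to $1$ on $\supp\psi$. The function
\begin{align*}
z\,\psi_1(D_t)\big(\mathcal{F}\chi_0(D)H(z)\big)(\xi)
\end{align*}
is holomorphic in $z\in\Omega$, and it is locally bounded in $z$ uniformly in $\xi\in B$. For $|z|<1$ it equals $z\psi_1(D_t)(\mathcal{F}H(z))(\xi)$. By Assumption \ref{assB}, the latter is bounded and holomorphic in $\{|z|<1,\ |\Im\xi|<b/2\}$. By Lemma \ref{sep}, our function extends holomorphically to a neighborhood of $\Omega\times B$. The multiplier $\psi/P$ is holomorphic in $\xi$ near $B$ for $z\in\pa K$, and the claim follows.

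Suppose now that $k_u\geq\lambda_1$ at one point of $N_{\omega}$. Then $A_{\chi}=0$ for some $\chi_1$ and $\psi$ which equal $1$ near this point. So $a_{\psi}$ vanishes on an open set, and hence on $B$. It follows that $A_{\chi}=0$ for this $\psi$ and every $\chi_1$. Since $k_u>\log(|z_0|-r)$ on $N$, we obtain
\begin{align*}
k_u\geq\log(|z_0|+r)>\Lambda(E)\quad\text{on } N_{\omega}.
\end{align*}
By $(ii)$, this forces $k_u\geq\lambda_1$ on $N_{\omega}$. In the remaining case we have $k_u<\lambda_1<k_f$ on $N_{\omega}$, and $(ii)$ gives $k_u=\Lambda(E)$ there.
\end{proof}

\section{Rellich type theorem}

In this section $u$ is as in Theorem \ref{rellich}. A reflection of the $j$-th coordinate replaces $\Phi_j(r)$ by $\Phi_j(-r)$ and preserves Assumption \ref{assA}. After reflecting and permuting the coordinates of $x'$, we may therefore assume that
\begin{align}\label{order}
c_1\geq c_2\geq\dots\geq c_{\nu}\geq0,\qquad c_1>0.
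\end{align}
Assumption \ref{assB} holds with
\begin{align*}
f(t,x)=-\sum_{j=1}^d\Big(\mathcal{N}_j\big(\nabla_ju(t,x)\big)-\mathcal{N}_j\big(\nabla_ju(t,x-e_j)\big)\Big),\qquad\mathcal{N}_j(r)=\Phi_j'(r)-r.
\end{align*}

\subsection{Superexponential decay}

We call a bounded continuous function $W:G\to[b,\infty)$ a \emph{weight} if there is $\gamma>0$ such that
\begin{align}\label{gain}
W(g_1)+W(g_2)\geq W(g_1+g_2)+\gamma,\qquad g_1,g_2\in G.
\end{align}

\begin{lem}\label{contact}
The sequences $u$ and $f$ are admissible. Let $W$ be a weight with $k_u\geq W$.
\begin{itemize}
\item[$(i)$] We have $k_f\geq W+\gamma$.
\item[$(ii)$] If $k_u(g_0)=W(g_0)$, then the function $E-4\sinh^2(W/2)$ vanishes at $g_0$ and has a local minimum along the leaf through $g_0$.
\end{itemize}
\end{lem}

\begin{proof}
For any $M$, Taylor's formula gives $f=f'+f''$ with $\|f_n''\|\leq C_Me^{-Mbn}$. Here $f'$ is a polynomial in translates and shifts of $u$, without constant or linear terms. Suppose that $u$ is $L$-admissible, and take $Mb\geq L+b$. By Lemma \ref{prod} $(i)$, $f$ is $(L+b)$-admissible. By Proposition \ref{lin} $(i)$, so is $u$. Starting from $L=b$, we see that $u$ and $f$ are admissible.

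$(i)$ We apply Lemma \ref{prod} $(ii)$ with $(W_1,W_2,W_3)=(W,W,W+\gamma)$, and then repeatedly with $(W+\gamma,W,W+\gamma)$. This gives $k_{f'}\geq W+\gamma$. If $Mb>\sup W+\gamma$, then $k_{f''}\geq W+\gamma$ as well.

$(ii)$ By $(i)$, Proposition \ref{lin} $(iii)$ applies at $g_0$. Since $k_u(g_0)<\lambda_1$, the second alternative holds on the leaf through $g_0$. Thus $\Lambda(E)=k_u\geq W$ on this leaf near $g_0$, with equality at $g_0$.
\end{proof}

The following proposition is the core of the paper.

\begin{prop}\label{super}
We have $k_u\equiv\infty$. Consequently, $\sup_ne^{\lambda n}\|u_n\|<\infty$ for every $\lambda$.
\end{prop}

\begin{proof}
We use the coordinates $(\theta,s,\e)$ on $G$, where $\theta=\xi$ if $\e=1$ and $\theta=\xi+(\pi,\dots,\pi)$ if $\e=-1$. This change of coordinates is a group automorphism, and it preserves the form of the leaves. We now have
\begin{align*}
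E(\theta,s,1)=h(\theta)-s^2,\qquad E(\theta,s,-1)=h(\theta)+s^2-4d.
\end{align*}
Note that $E(\theta,s,-1)>0$ implies $|s|>2$, because $h\leq4\nu$.

\smallskip
\emph{Step 1. The frequency of slowest decay.}
Suppose that $k_u\not\equiv\infty$. By Remark \ref{basic}, $k_u$ attains a finite minimum $\lambda_0$ at some $p\in G$. The constant $\lambda_0$ is a weight. By Lemma \ref{contact}, $\mu^2:=E(p)=4\sinh^2(\lambda_0/2)$ is a positive local minimum of $E$ along the leaf through $p$. By Lemma \ref{lower}, this is impossible for $\e=1$. Replacing $p$ by $-p$ if necessary, we have $p=(\delta,\sigma,-1)$ with $\sigma>2$.

Lemma \ref{upper} $(i)$ with $R_1=\beta=1$ gives $\sin\delta_j=c_j\sigma$ for all $j$, and $\cos\delta_j>0$ for $j\geq2$. By \eqref{order}, we get $\cos\delta_j\geq|\cos\delta_1|$ for $j\geq2$. We set
\begin{align*}
\alpha=\max(\cos\delta_1,0)\in[0,1).
\end{align*}
Since $h(\delta)=2\nu-2\sum_j\cos\delta_j$ and
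\begin{align*}
\sigma^2=\mu^2+4d-h(\delta)=\mu^2+2\nu+4+2\sum_{j=1}^{\nu}\cos\delta_j,
\end{align*}
we obtain
\begin{align}\label{sig}
\sigma^2>4+4\alpha,\qquad\sigma^2>h(\delta),\qquad\sigma^2>2\nu+4+4\alpha\ \text{ if }\nu\geq2.
\end{align}

\smallskip
\emph{Step 2. A family of weights.}
For $m\in\Z$, we define
\begin{align*}
Q_m(\theta,s)=\alpha h_1(\theta_1-m\delta_1)+(s-m\sigma)^2,\qquad Q(\theta,s,\e)=\min_{(-1)^m=\e}Q_m(\theta,s).
\end{align*}
The function $Q$ is even, bounded and continuous, and $Q(\pm p)=0$. Since $\sqrt{h_1}$ is subadditive, Minkowski's inequality shows that $\sqrt{Q}$ is subadditive on $G$. For $0\leq\tau\leq1$, we set
\begin{align*}
W_{\tau}=\Lambda(\mu^2+\tau Q),\qquad F_{\tau}=E-\mu^2-\tau Q.
\end{align*}
The function $(\mu^2+\tau Q)^{1/2}$ is subadditive, and its values lie in a compact subset of $(0,\infty)$. Moreover, $\arsinh$ is increasing and strictly concave on $[0,\infty)$, and it vanishes at $0$. Hence $W_{\tau}$ satisfies \eqref{gain} with some $\gamma>0$, and it is a weight.

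We have $W_0=\lambda_0\leq k_u$. Let $\tau_0$ be the largest $\tau\in[0,1]$ with $k_u\geq W_{\tau}$. We call $g$ a \emph{contact point} if $k_u(g)=W_{\tau_0}(g)$. The points $\pm p$ are contact points. By Lemma \ref{contact}, at every contact point the function $F_{\tau_0}$ vanishes and has a local minimum along the leaf. In particular, $E>0$ at every contact point.

\smallskip
\emph{Step 3. There is no contact point with $\e=1$.}
Let $g=(\theta,s,1)$ be a contact point. Then $s^2<h(\theta)$. If $\nu=1$, then $h(\theta)\leq4$.

Let $\nu\geq2$. Then at most one of $\cos\theta_2,\dots,\cos\theta_{\nu}$ is negative. Indeed, if $\cos\theta_i$ and $\cos\theta_j$ were negative with $2\leq i<j$, we could take a nonzero $\eta$ in the span of $e_i,e_j$ with $c\cdot\eta=0$. In this direction of the leaf, $Q$ is constant and $E$ is strictly concave near $g$. This contradicts minimality. Hence $h(\theta)\leq2\nu+4$.

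In both cases, \eqref{sig} gives $\sigma^2-s^2>4\alpha$. For even $m\neq0$, it follows that
\begin{align*}
Q_m-Q_0\geq(2\sigma-|s|)^2-s^2-4\alpha\geq2(\sigma^2-s^2)-4\alpha>0\quad\text{at } g.
\end{align*}
Thus $Q=Q_0$ near $g$, and there
\begin{align*}
F_{\tau_0}=(1-\tau_0\alpha)h_1(\theta_1)+\sum_{j\geq2}h_1(\theta_j)-(1+\tau_0)s^2-\mu^2.
\end{align*}
After division by $1+\tau_0$, Lemma \ref{lower} shows that $F_{\tau_0}(g)\leq-\mu^2$. This is a contradiction.

\smallskip
\emph{Step 4. The only contact points are $\pm p$.}
Let $g=(\theta,s,-1)$ be a contact point. By symmetry, we may assume $s>2$. From $F_{\tau_0}(g)=0$ and $Q\leq Q_1$ we obtain $s^2\leq4d+\mu^2+4\alpha+(s-\sigma)^2$. Since $4d+\mu^2=\sigma^2+h(\delta)$, this means that
\begin{align*}
2\sigma(s-\sigma)\leq h(\delta)+4\alpha.
\end{align*}
By \eqref{sig}, we have $2\sigma^2>h(\delta)+6\alpha$. In particular $s<2\sigma$. For odd $m\geq3$, we get
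\begin{align*}
Q_m-Q_1\geq4\sigma^2-4\sigma(s-\sigma)-4\alpha\geq4\sigma^2-2h(\delta)-12\alpha>0\quad\text{at } g.
\end{align*}
For odd $m\leq-1$, we have $Q_m-Q_1\geq4\sigma s-4\alpha>0$ at $g$. Therefore $Q=Q_1$ near $g$. In particular, this holds near $p$.

Using $\sin\delta_1=c_1\sigma$, we compute, for small $y>0$,
\begin{align}\label{cubic}
F_1(\delta+ye_1,\sigma-c_1y,-1)=(\cos\delta_1-\alpha)h_1(y)-2c_1\sigma(y-\sin y)<0.
\end{align}
So $p$ is not a local minimum of $F_1$ along its leaf, and hence $\tau_0<1$. The strict inequality in \eqref{cubic} relies on $c\neq0$.

Now we set
\begin{align*}
\beta=1-\tau_0>0,\qquad\tilde s=\beta s+\tau_0\sigma,\qquad R_1e^{i\vartheta}=1-\tau_0\alpha e^{-i\delta_1}.
\end{align*}
Then $R_1^2=1-\tau_0(2-\tau_0)\alpha^2\in(0,1]$, and
\begin{align*}
E-\mu^2-\tau_0Q_1=-2R_1\cos(\theta_1+\vartheta)-2\sum_{j\geq2}\cos\theta_j+\frac{\tilde s^2}{\beta}+\mathrm{const}.
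\end{align*}
When $\theta$ moves by $\eta$ along a leaf, $\tilde s$ changes by $-\beta c\cdot\eta$. Moreover, $\tilde s>0$ at both $g$ and $p$. Thus $g$ and $p$ are minimal points in the sense of Lemma \ref{upper}, with the same value. That lemma shows that $g=p$. It also shows that the Hessian of $F_{\tau_0}$ along the leaf is positive definite at $p$.

\smallskip
\emph{Step 5. Raising the weight.}
Choose $\tau_1\in(\tau_0,1)$ such that the Hessian of $F_{\tau_1}$ along the leaf is still positive definite at $p$. Since $Q_1$ vanishes to second order at $p$, the function $F_{\tau_1}$ vanishes at $p$ and is critical there along the leaf. Also $\pa_sF_{\tau_1}(p)=2\sigma>0$.

Fix $\lambda_1$ with $\lambda_0<\lambda_1<k_f(p)$. Take a box $N\ni p$ as in Proposition \ref{lin} $(iii)$, and let $p\in N_{\omega_0}$. We choose $N$ so small that $F_{\tau_1}\geq0$ on $N_{\omega_0}$, and that $s>0$, $\pa_sF_{\tau_1}>0$ and $W_{\tau_1}<\lambda_1$ on $N$. Then $F_{\tau_1}\geq0$ on $N_{\omega}$ whenever $\omega\geq\omega_0$.

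Let $\omega\in J$. If $k_u\geq\lambda_1$ on $N_{\omega}$, then $k_u>W_{\tau_1}$ there. Otherwise $k_u=\Lambda(E)$ on $N_{\omega}$. This set contains the point $(\delta,\sigma+\omega-\omega_0,-1)$. At that point, the inequality $k_u\geq\lambda_0$ gives $E\geq\mu^2$, and hence $\omega\geq\omega_0$. So $F_{\tau_1}\geq0$ on $N_{\omega}$, which means that $k_u=\Lambda(E)\geq W_{\tau_1}$ there. We have proved that $k_u\geq W_{\tau_1}$ on $N$, and by symmetry on $-N$.

On the closed set $G\setminus(N\cup-N)$, the function $k_u-W_{\tau_0}$ is positive by Steps 3 and 4. It is lower semicontinuous and tends to $\infty$ as $|s|\to\infty$. Hence it has a positive lower bound there. Since $W_{\tau}\to W_{\tau_0}$ uniformly as $\tau\to\tau_0$, we obtain $k_u\geq W_{\tau}$ on $G$ for some $\tau\in(\tau_0,\tau_1]$. This contradicts the definition of $\tau_0$.

Thus $k_u\equiv\infty$, and $\hat u$ is entire by Remark \ref{basic}.
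\end{proof}

\subsection{Unique continuation, Proof of Theorem \ref{rellich}}

We first make Proposition \ref{super} quantitative.

\begin{lem}\label{double}
There is $\varrho>1$ such that $\|u_n\|\leq\exp(-\varrho^n)$ for all large $n$.
\end{lem}

\begin{proof}
Let $|z|=R\geq2$ and $\Im z\neq0$. Then $|P|\geq|\Im z|/2$, and $|P|\geq s^2/2$ for $s^2\geq CR$. Thus $(1+s^2)/|P|\leq CR/|\Im z|$. Since $|\pa^{\gamma}P|\leq C(1+s^2)$ for $\gamma\neq0$, the estimate \eqref{mult} gives
\begin{align*}
\|P(z,D)^{-1}\|_{B(X)}\leq C(R/|\Im z|)^{l},\qquad l=2d+2.
\end{align*}
On this circle we have $|z^2-R^2|=2R|\Im z|$. The maximum principle for the entire function $(z^2-R^2)^l\hat u(z)$, together with \eqref{gen}, yields
\begin{align}\label{max}
\max_{|z|\leq R/2}\|\hat u(z)\|\leq C\max_{|z|=R}\|H(z)\|,
\end{align}
with $C$ independent of $R$.

Set $M(\lambda)=1+\sup_{n\geq-1}e^{\lambda n}\|u_n\|$, which is finite by Proposition \ref{super}. For $\lambda\geq0$, we have
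\begin{align*}
\|f_n\|\leq C\max_{|m-n|\leq1}\|u_m\|^2\leq Ce^{\lambda}M(\lambda/2+1)^2e^{-(\lambda+2)n}.
\end{align*}
By \eqref{max} with $R=2e^{\lambda}$ and Cauchy's estimates, it follows that
\begin{align*}
M(\lambda)\leq Ce^{\lambda}M(\lambda/2+1)^2.
\end{align*}
Iterating this along $\lambda=2+2^m$, we obtain $\log M(2+2^m)\leq C_1m2^m$ for $m\geq1$. Hence $\|u_n\|\leq\exp(-2^m(n-C_1m))$. We take for $m$ the integer part of $n/(2C_1)$. Then $\|u_n\|\leq\exp(-2^m)$ for large $n$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rellich}]
Let $\varrho$ be as in Lemma \ref{double}, and fix an integer $m$ with $\varrho(1-3/m)>1$. By \eqref{FPU} and induction, the time derivatives of $u_n$ of order at most $m$ are bounded uniformly in $n\geq m$. Set $y_n=\sup_{l\geq n}\|u_l\|_{L^{\infty}}$. The Landau--Kolmogorov interpolation inequality gives
\begin{align*}
\|\pa_t^2u_n\|_{L^{\infty}}\leq Cy_n^{1-2/m},\qquad n\geq m.
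\end{align*}
We solve \eqref{FPU} at level $n$ for the term $\Phi_d'(u_n-u_{n-1})$. Since $|\Phi_d'(r)|\geq|r|/2$ for small $r$ and $y_n\to0$, there is $n_0$ such that
\begin{align*}
y_{n-1}\leq Cy_n^{1-2/m}\leq y_n^{1-3/m},\qquad n>n_0.
\end{align*}
By Lemma \ref{double}, for large $n$ we obtain
\begin{align*}
y_{n_0}\leq\exp\big(-\varrho^n(1-3/m)^{n-n_0}\big).
\end{align*}
The right side tends to $0$ as $n\to\infty$. Thus $u_n=0$ for $n\geq n_0$.

Finally, suppose that $n\geq0$ and that $u_l=0$ for all $l\geq n$. Then \eqref{FPU} at level $n$ gives $\Phi_d'(-u_{n-1})=0$. For fixed $x'$, the function $t\mapsto u_{n-1}(t,x')$ is continuous. It tends to $0$ as $t\to\infty$, by \eqref{loc} and $c\neq0$. Since $0$ is an isolated zero of $\Phi_d'$, this function vanishes identically. Downward induction on $n$ completes the proof.
\end{proof}

\section{Applications}

\begin{proof}[Proof of Theorem \ref{breather}]
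$(i)$ Fix $t$. Let $r$ be large, and consider two sites whose distances from $\mathbf{v}t$ lie in $[r,2r]$. Since $d\geq2$, they can be joined by a lattice path of length at most $Cr$ outside the ball of radius $r/2$ about $\mathbf{v}t$. By \eqref{loc2}, the values of $u(t,\cdot)$ at these sites differ by at most $Cre^{-ar/2}$. Summing over dyadic $r$, we find a number $\ell(t)$ such that
\begin{align*}
|u(t,x)-\ell(t)|\leq C'e^{-a|x-\mathbf{v}t|/4},
\end{align*}
with $C'$ independent of $t$. By \eqref{loc2} again, $u(t,x)-u(0,x)\to0$ as $|x|\to\infty$. Hence $\ell$ does not depend on $t$.

After permuting the coordinates, we have $\mathbf{v}=(c,0)$ with $c\neq0$. We apply Theorem \ref{rellich} to $u-\ell$ and to its reflection in $x_d=0$. This gives $u\equiv\ell$.

$(ii)$ The energy
\begin{align*}
\mathcal{E}(u)=\sum_{x\in\Z^d}\Big(\frac12|\pa_tu|^2+\sum_{j=1}^d\Phi_j(\nabla_ju)\Big)
\end{align*}
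is finite and conserved. For $l=1,2,\dots$, choose $x_l\in\Z^d$ with $|x_l-l\mathbf{v}|\leq\sqrt d$, and set
\begin{align*}
u^{(l)}(t,x)=u(t+l,x+x_l)-u(l,x_l),\qquad t\geq-l.
\end{align*}
These functions solve \eqref{FPU} and satisfy \eqref{loc2} with a constant independent of $l$. For each $x$, they are bounded in $C^3$ on compact time intervals. A subsequence therefore converges, together with two time derivatives, to a solution $u^{(\infty)}$ on $\R\times\Z^d$ which satisfies \eqref{loc2}. By $(i)$, $u^{(\infty)}$ is constant. By dominated convergence, $\mathcal{E}(u)=\mathcal{E}(u^{(\infty)})=0$. The positivity of the $\Phi_j$ now shows that $u$ is constant.
\end{proof}

\appendix

\section{Some properties of the dispersion relation}

In this appendix, we prove the two facts on local minima which were used in Proposition \ref{super}. We assume \eqref{order}.

\begin{lem}\label{lower}
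Let $\beta_1,\dots,\beta_{\nu}>0$ and $(\theta,s)\in\Gamma$. Suppose that
\begin{align*}
\eta\mapsto\sum_{j=1}^{\nu}\beta_jh_1(\theta_j+\eta_j)-(s-c\cdot\eta)^2
\end{align*}
has a local minimum at $\eta=0$. Then $\sum_j\beta_jh_1(\theta_j)\leq s^2$.
\end{lem}

\begin{proof}
The first and second order conditions are
\begin{align*}
\beta_j\sin\theta_j=-c_js,\qquad\diag(\beta_j\cos\theta_j)-cc^{T}\geq0.
\end{align*}
If $c_j\neq0$, they give $\cos\theta_j>0$. If $c_j=0$, they give $\theta_j=0$. Set $T=\sum_jc_j^2/(\beta_j\cos\theta_j)>0$. Testing the matrix with the vector $(c_j/(\beta_j\cos\theta_j))_j$, we get $T-T^2\geq0$, so that $T\leq1$. Since
\begin{align*}
h_1(\theta_j)=\frac{\sin^2\theta_j}{\cos^2(\theta_j/2)}\leq\frac{\sin^2\theta_j}{\cos\theta_j},
\end{align*}
we conclude that $\sum_j\beta_jh_1(\theta_j)\leq Ts^2\leq s^2$.
\end{proof}

Let $\beta>0$, $0<R_1\leq1$ and $R_2=\dots=R_{\nu}=1$. We set
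\begin{align*}
\Psi(\theta,s)=-2\sum_{j=1}^{\nu}R_j\cos\theta_j+\frac{s^2}{\beta}.
\end{align*}
We call $(\theta,s)\in\T^{\nu}\times(0,\infty)$ a \emph{minimal point} if $\eta\mapsto\Psi(\theta+\eta,s-\beta c\cdot\eta)$ has a local minimum at $\eta=0$.

\begin{lem}\label{upper}
\begin{itemize}
\item[$(i)$] At a minimal point, $R_j\sin\theta_j=c_js$ for all $j$, and $\cos\theta_j>0$ for $j\geq2$.
\item[$(ii)$] At a minimal point, the Hessian with respect to $\eta$ is positive definite.
\item[$(iii)$] Two minimal points with the same value of $\Psi$ coincide.
\end{itemize}
\end{lem}

\begin{proof}
Set $a_j=R_j\cos\theta_j$. The first and second order conditions are
\begin{align*}
R_j\sin\theta_j=c_js,\qquad\mathcal{M}:=\diag(a_j)+\beta cc^T\geq0.
\end{align*}
With $\gamma_j=c_j^2/c_1^2\leq1$, the first condition gives
\begin{align}\label{aj}
s^2=\frac{R_1^2-a_1^2}{c_1^2},\qquad a_j^2=1-\gamma_jR_1^2+\gamma_ja_1^2\geq\gamma_ja_1^2\quad(j\geq2).
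\end{align}

$(i)$ Suppose that $a_j\leq0$ for some $j\geq2$. If $c_j=0$, then $a_j=-1$, which contradicts $\mathcal{M}\geq0$. So $c_j>0$. The vector $w=c_je_1-c_1e_j$ is orthogonal to $c$, and \eqref{aj} gives
\begin{align*}
w^T\mathcal{M}w=a_1c_j^2+a_jc_1^2\leq|a_1|c_j(c_j-c_1)\leq0.
\end{align*}
Hence $\mathcal{M}w=0$, that is, $a_1=a_j=0$. It follows that $R_1=c_1s$ and $1=c_js$. Therefore $R_1=1$, $c_j=c_1=1/s$ and $\theta_1=\theta_j=\pi/2$.

On the plane spanned by $e_1$ and $e_j$, our function equals
\begin{align*}
2\sin\eta_1+2\sin\eta_j+\beta^{-1}\big(s-\beta c_1(\eta_1+\eta_j)\big)^2
\end{align*}
up to a constant. It is constant on the line $\eta_j=-\eta_1$. So the points of this line near $0$ are also local minima. However, the derivative in $\eta_1$ at such a point is $2\cos\eta_1-2$, which is nonzero for small $\eta_1\neq0$. This is a contradiction.

$(ii)$ If $a_1\geq0$, then $\mathcal{M}>0$ by $(i)$ and $c_1>0$. Let $a_1<0$, and set $T=\sum_jc_j^2/a_j$. We have
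\begin{align*}
0\leq\det\mathcal{M}=(1+\beta T)\prod_ja_j,
\end{align*}
so that $1+\beta T\leq0$. Suppose that $1+\beta T=0$. Then $w=(c_j/a_j)_j$ satisfies $\mathcal{M}w=0$. The third derivative of our function in the direction $w$ is $-2s\sum_jc_jw_j^3$. By \eqref{aj}, we have $w_j^2\leq w_1^2$ for $j\geq2$. Hence
\begin{align*}
\sum_jc_jw_j^3=\sum_j\frac{c_j^2}{a_j}w_j^2\leq w_1^2T<0.
\end{align*}
So the first two derivatives in this direction vanish and the third does not. This contradicts minimality. Therefore $1+\beta T<0$ and $\mathcal{M}>0$.

$(iii)$ By $(i)$ and \eqref{aj}, the value of $\Psi$ at a minimal point is $\phi(a_1)$, where
\begin{align*}
\phi(a)=-2a-2\sum_{j\geq2}\big(1-\gamma_jR_1^2+\gamma_ja^2\big)^{1/2}+\frac{R_1^2-a^2}{\beta c_1^2}.
\end{align*}
This function is strictly concave on $\R$. At a minimal point,
\begin{align*}
\phi'(a_1)=-2-2\sum_{j\geq2}\frac{\gamma_ja_1}{a_j}-\frac{2a_1}{\beta c_1^2}.
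\end{align*}
This is negative if $a_1\geq0$. If $a_1<0$, it equals $-2a_1(1+\beta T)/(\beta c_1^2)$, which is negative by the proof of $(ii)$. A concave function is injective on the set where its derivative is negative. Thus the value of $\Psi$ determines $a_1$. By \eqref{aj} and $(i)$, it then determines $s>0$ and all $\cos\theta_j$ and $\sin\theta_j$.
\end{proof}

\section{Two lemmas from complex analysis}

The first lemma is Hadamard's multiplication theorem \cite{Ha}. We recall the proof to show that it applies to Banach algebras.

\begin{lem}\label{Had}
Let $\Omega_1,\Omega_2\subset\C$ be open sets which are star-shaped with respect to $0$. Let $\hat v(z)=\sum v_nz^n$ and $\hat w(z)=\sum w_nz^n$ extend holomorphically to $\Omega_1$ and $\Omega_2$ respectively, with values in a Banach algebra. Then $\sum v_nw_nz^n$ extends holomorphically to
\begin{align*}
\Omega_1*\Omega_2:=\C\setminus\{z_1z_2\mid z_1\notin\Omega_1,\ z_2\notin\Omega_2\}.
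\end{align*}
\end{lem}

\begin{proof}
Let $D_i$ be a star-shaped domain with smooth boundary whose closure is a compact subset of $\Omega_i$. For small $z$, Cauchy's formula gives
\begin{align*}
\sum_nv_nw_nz^n=\frac{1}{(2\pi i)^2}\oint_{\pa D_1}\oint_{\pa D_2}\frac{\hat v(z_1)\hat w(z_2)}{z_1z_2-z}\,dz_2\,dz_1.
\end{align*}
The right side is holomorphic in the star-shaped open set $D_1*D_2$. Let the domains $D_i$ increase to $\Omega_i$. If $z=z_1z_2$ with $z_i\notin D_i$, then $|z_1|$ and $|z_2|$ are bounded below, and hence also above, independently of $D_i$. By compactness, the sets $D_1*D_2$ increase to $\Omega_1*\Omega_2$.
\end{proof}

The second lemma is a simple case of the theorems of Bernstein and Siciak on separate analyticity; see \cite{Si}.

\begin{lem}\label{sep}
Let $\Omega\subsetneq\C$ be a simply connected domain containing $0$, and let $B\subset\R^{\nu}$ be an open ball. Let $A(z,\xi)$ be a Banach space valued function on $\Omega\times B$ which is holomorphic in $z$ and bounded on $K\times B$ for every compact $K\subset\Omega$. Suppose that, for some $r>0$, the restriction of $A$ to $|z|<r$ extends to a bounded holomorphic function on $\{|z|<r,\ \Re\xi\in B,\ |\Im\xi|<r\}$. Then $A$ extends holomorphically to a neighborhood of $\Omega\times B$ in $\C\times\C^{\nu}$.
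\end{lem}

\begin{proof}
By a conformal map fixing $0$, we may assume that $\Omega$ is the unit disc. Write $A=\sum_mA_m(\xi)z^m$. Each $A_m$ is holomorphic in $\{\Re\xi\in B,\ |\Im\xi|<r\}$, and it satisfies $\|A_m\|\leq CM^m$ there with some $M\geq1$. For every $\varrho<1$, we also have $\|A_m\|\leq C_{\varrho}\varrho^{-m}$ on $B$.

We apply the two-constants theorem on the complex line through $\Re\xi$ in the direction $\Im\xi$. For $\Re\xi$ in a compact subset of $B$ and small $|\Im\xi|$, this gives
\begin{align*}
\|A_m(\xi)\|\leq C_{\varrho}'\,\varrho^{-m}M^{C'|\Im\xi|m}.
\end{align*}
Hence the series converges uniformly near every point of $\Omega\times B$.
\end{proof}

\end{document}
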